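\documentclass[12pt]{amsart}
\calclayout
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\R}{R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lep}{{|\log\ep|}}
\newcommand{\ga}{\Gamma}
\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bA}{\mathbf A}
\newcommand{\act}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
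\newcommand{\core}{c_{\mathrm{core}}}
\newcommand{\pr}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Bounded vorticity without nondegeneracy]{Bounded vorticity and the first critical field for the 3D Ginzburg--Landau model without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the onset of vortex lines in the three-dimensional magnetic Ginzburg--Landau model as the inverse Ginzburg--Landau parameter $\ep$ tends to $0$. We assume neither existence, nor uniqueness, nor nondegeneracy of maximizers of the associated isoflux problem. If $\R_0$ is the value of that problem and the applied field has intensity $(\lep+s)/(2\R_0)$, we prove that the total length of the vortex lines is at most $C(s+C)_+$, and that this linear growth is optimal. For bounded $s$ we compute the minimal energy up to $o(1)$. As a consequence $2\R_0H_{c_1}-\lep$ converges to an explicit limit, which is finite exactly when the isoflux problem has a maximizing curve. For analytic data with no competing loops, the vorticity stays bounded in windows of size $\log\lep$ above $H_{c_1}$ if and only if the maximizing curves are finite in number.
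\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup and problem}
A superconductor occupying a region $\Omega\subset\RR^3$ and exposed to the magnetic field $h_\ex H_{0,\ex}$ is described by the energy
$$
GL_\ep(\bu,\bA)=\frac12\int_\Omega|\nabla_\bA\bu|^2+\frac1{2\ep^2}(1-|\bu|^2)^2+\frac12\int_{\RR^3}|\curl\bA-h_\ex H_{0,\ex}|^2 .
$$
Here $\bu\in H^1(\Omega,\C)$ is the order parameter, $\bA\in H^1_{\mathrm{loc}}(\RR^3,\RR^3)$ is the magnetic potential, $\nabla_\bA=\nabla-i\bA$, and $h_\ex\ge0$ is the intensity of the applied field. Throughout, $\Omega$ is bounded and simply connected, with smooth connected boundary and outer normal $\vec\nu$. The fixed field $H_{0,\ex}\in L^2_{\mathrm{loc}}(\RR^3,\RR^3)$ is divergence free, and smooth near $\overline\Omega$. We are interested in the limit $\ep\to0$ and abbreviate
$$\la=\lep .$$

Minimizers acquire vortex lines when $h_\ex$ crosses the first critical field. We call a configuration \emph{vortexless} if $|\bu|\ge\frac12$ in $\Omega$, and we define $H_{c_1}$ as the infimum of the $h_\ex$ for which some minimizer is not vortexless. The questions addressed in this paper are the value of $H_{c_1}$ and the amount of vorticity just above it.

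We start from the splitting of the energy found by Rom\'an \cite{Rom2}; see also \cite[Proposition 1.1]{RSS1}. Let $(e^{ih_\ex\phi_0},h_\ex A_0)$ be the Meissner state, which minimizes $GL_\ep$ under the constraint $|\bu|=1$, and let $h_\ex^2J_0$ be its energy. In $\Omega$ one has $A_0-\nabla\phi_0=\curl B_0$, where $\diver B_0=0$ and $B_0\times\vec\nu=0$ on $\partial\Omega$. The field $B_0$ is smooth in $\overline\Omega$ by elliptic regularity, and we exclude the trivial case $B_0\equiv0$. Put $u=e^{-ih_\ex\phi_0}\bu$, $A=\bA-h_\ex A_0$, and define the current, the vorticity and the free energy by
\begin{gather*}
j=(iu,\nabla_Au),\qquad \mu=\curl(j+A),\\
F_\ep(u,A)=\frac12\int_\Omega|\nabla_Au|^2+\frac1{2\ep^2}(1-|u|^2)^2+\frac12\int_{\RR^3}|\curl A|^2 .
\end{gather*}
Then
\begin{equation}\label{split}
GL_\ep(\bu,\bA)=h_\ex^2J_0+F_\ep(u,A)-h_\ex\int_\Omega\mu\cdot B_0+O\big(\ep h_\ex^2F_\ep(u,A)^{1/2}\big).
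\end{equation}
Vorticities are measured in the norm $\|\cdot\|_*$ dual to the space $C^{0,1}_T$ of Lipschitz fields $\xi$ on $\overline\Omega$ with $\xi\times\vec\nu=0$ on $\partial\Omega$.

\subsection{The isoflux problem}
A \emph{path} is an oriented Lipschitz path in $\overline\Omega$, parametrized by arclength unless stated otherwise. A \emph{curve} is a path of positive length which is closed or has both ends on $\partial\Omega$. We write $|\gamma|$ for the length of $\gamma$, $\tau$ for its unit tangent, and $\pr{\xi,\gamma}=\int_\gamma\xi\cdot\tau$. For a finite family $\ga$ of curves, $|\ga|$ and $\pr{\xi,\ga}$ are the corresponding sums. A vortex along $\gamma$ costs about $\pi|\gamma|\la$ and gains $2\pi h_\ex\pr{B_0,\gamma}$ in \eqref{split}. This leads to the isoflux problem of \cite{Rom2,RSS1} and to the leading order of the critical field:
$$
\R(\gamma)=\frac{\pr{B_0,\gamma}}{|\gamma|},\qquad \R_0=\sup_\gamma\R(\gamma)>0,\qquad H_{c_1}^0=\frac{\la}{2\R_0}.
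$$
A simple curve with $\R(\gamma)=\R_0$ is called \emph{optimal}. We shall see in Lemma \ref{lem:reg} that optimal curves are smooth, pairwise disjoint, and orthogonal to $\partial\Omega$ at their ends. There may be infinitely many of them, or none.

\subsection{Earlier work}
In two dimensions, Sandier and Serfaty \cite{SS03,SS07} proved that the number of vortices stays bounded up to $H_{c_1}+K\log\la$. In three dimensions the leading order of $H_{c_1}$ was studied by Alama, Bronsard and Montero \cite{ABM} for a ball, and identified in general by Baldo, Jerrard, Orlandi and Soner \cite{BJOS}. Using his quantitative vortex approximation \cite{Rom}, Rom\'an \cite{Rom2} obtained $H_{c_1}\ge H_{c_1}^0-C\log\la$ and conjectured that $H_{c_1}=H_{c_1}^0+O(1)$.

The closest results to ours are due to Rom\'an, Sandier and Serfaty. In \cite[Theorem 3]{RSS1} they proved that the vorticity is bounded for $h_\ex\le H_{c_1}^0+K\log\la$, provided there is a unique optimal curve $\gamma_0$ and, for some $c,m>0$,
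\begin{equation}\label{nondeg}
\R_0-\R(\gamma)\ge c\min\big(\|\gamma-\gamma_0\|_*^m,1\big)\quad\text{for every simple curve }\gamma .
\end{equation}
In \cite{RSS2} they expanded $H_{c_1}$ up to $o(1)$ and derived the interaction energy of the lines, assuming that the optimal curve is unique and has a definite second variation. These assumptions are restrictive. The computations of Barnafi, Labarca-Figueroa and Rom\'an \cite{BLR} indicate that they already fail for an elongated ellipsoid in a uniform axial field, where rotations generate a continuum of maximizers. Without them, to our knowledge, neither a bound on the vorticity at $H^0_{c_1}$ independent of $\ep$ nor the inequality $H_{c_1}\ge H_{c_1}^0-C$ was available.

\subsection{Main results on Ginzburg--Landau}
We parametrize the applied field by
\begin{equation}\label{range}
h_\ex=\frac{\la+s}{2\R_0},\qquad -\la\le s\le\frac\la2,
\end{equation}
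so that $0\le h_\ex\le\frac32H_{c_1}^0$. The first theorem needs no hypothesis on the isoflux problem.

\begin{theorem}\label{thm:bounded}
There are $\ep_0,C>0$, depending only on $\Omega$ and $B_0$, with the following property. Let $\ep<\ep_0$, let $h_\ex$ be as in \eqref{range}, and let $GL_\ep(\bu,\bA)\le h_\ex^2J_0$. Then there is a finite, possibly empty, family $\ga$ of simple curves such that
\begin{enumerate}[leftmargin=*,font=\normalfont]
\item $|\ga|\le C(s+C)_+$ and $F_\ep(u,A)\le C\la|\ga|+\la^{-10}$;
\item $\displaystyle\sum_{\gamma\in\ga}|\gamma|\big(\R_0-\R(\gamma)\big)\le C\,\frac{s_++\log\la}{\la}\,|\ga|$;
\item $\|\mu-2\pi\ga\|_*\le\la^{-10}$.
\end{enumerate}
\end{theorem}

In particular the vorticity is always bounded for $h_\ex\le H_{c_1}^0+K$. In this range we can identify its limit. Let $\M$ be the set of finite families of distinct optimal curves, including the empty family. For $\ga\in\M$, let $d_\ga$ be the distance to $\ga$. A smooth map $v:\overline\Omega\setminus\ga\to\mathbb S^1$ is \emph{adapted} to $\ga$ if $(iv,\nabla v)-\tau\times\nabla\log d_\ga$ is bounded near $\ga$, where $\tau$ is taken at the nearest point of $\ga$. The renormalized energy of $\ga$ is
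\begin{equation}\label{defW}
W(\ga)=\inf_{v,A}\ \lim_{T\to0}\left(\frac12\int_{\Omega\cap\{d_\ga>T\}}|\nabla_Av|^2+\frac12\int_{\RR^3}|\curl A|^2+\pi|\ga|\log T\right),
\end{equation}
where $v$ is adapted and $A\in C_c^\infty(\RR^3,\RR^3)$. We set $W(\emptyset)=0$. We also need the constant of Bethuel, Brezis and H\'elein \cite{BBH}, $\core=\lim_{\Lambda\to\infty}(I(\Lambda)-\pi\log\Lambda)$. Here $I(\Lambda)$ is the minimum of $\int\frac12|\nabla w|^2+\frac14(1-|w|^2)^2$ on the disc of radius $\Lambda$ with boundary value $x/|x|$. Finally, let
$$
s_*=\frac1\pi\left(\core+\inf_{\ga\in\M\setminus\{\emptyset\}}\frac{W(\ga)}{|\ga|}\right),
$$
with $s_*=+\infty$ if there is no optimal curve.

\begin{theorem}\label{thm:Hc1}
\begin{enumerate}[leftmargin=*,font=\normalfont]
\item If $2\R_0h_\ex-\la\to s\in\RR$ as $\ep\to0$, then
$$
\min GL_\ep-h_\ex^2J_0\longrightarrow\min_{\ga\in\M}\big(W(\ga)+(\core-\pi s)|\ga|\big).
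$$
Up to subsequences, the vorticities $\mu$ of minimizers converge in $\|\cdot\|_*$ to $2\pi\ga$, where $\ga$ achieves the minimum on the right.
\item We have $s_*>-\infty$ and
$$\lim_{\ep\to0}\big(2\R_0H_{c_1}-\lep\big)=s_* .$$
More precisely, fix $s_1\in\RR$ and let $h_\ex$ be as in \eqref{range}. If $s_1<s_*$, minimizers satisfy $\|1-|\bu|\|_{L^\infty}\to0$ uniformly in $s\le s_1$. If $s_1>s_*$ and $\ep$ is small, no minimizer is vortexless for $s\ge s_1$.
\end{enumerate}
\end{theorem}

Thus Rom\'an's conjecture holds if and only if an optimal curve exists, and in that case the $O(1)$ term converges. Theorem \ref{thm:Hc1} removes the uniqueness and nondegeneracy assumptions from the expansion of $H_{c_1}$ in \cite{RSS2}. It does not describe the further transitions at distance $\log\la$ from $H_{c_1}$, which \cite{RSS2} obtains under those assumptions.

We next ask when the vorticity stays bounded in the larger window $s\le K\log\la$.

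\begin{condition}\label{cond}
The optimal curves form a finite nonempty set, with union $\K$, and there are $C>0$ and $b\in(0,1]$ such that
$$
\frac1{|\gamma|}\int_\gamma\dist(\cdot,\K)\le C\big(\R_0-\R(\gamma)\big)^b\quad\text{for every simple curve }\gamma .
$$
\end{condition}

\begin{theorem}\label{thm:window}
\begin{enumerate}[leftmargin=*,font=\normalfont]
\item If Condition \ref{cond} holds, the family $\ga$ of Theorem \ref{thm:bounded} satisfies
$$
|\ga|\le C\,\frac{s_++\log\la}{\log\big(2+\la/(s_++\log\la)\big)} .
$$
In particular $|\ga|\le C(1+K)$ for $s\le K\log\la$, for each $K>0$ and small $\ep$.
\item If there are infinitely many optimal curves, minimizers satisfy $\|\mu\|_*\to\infty$ whenever $\ep\to0$ and $s\to+\infty$ in \eqref{range}, however slowly.
\item Suppose that $\partial\Omega$ is real analytic, that $B_0$ extends analytically to a neighborhood of $\overline\Omega$, and that
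\begin{equation}\label{noloop}
\sup\{\R(\gamma):\gamma\text{ closed}\}<\R_0 .
\end{equation}
Let $K>0$. Then $\|\mu\|_*$ stays bounded for minimizers with $h_\ex\le H_{c_1}^0+K\log\la$ if and only if there are finitely many optimal curves.
\end{enumerate}
\end{theorem}

Condition \ref{cond} follows from \eqref{nondeg}, by Lemma \ref{lem:cond}. So (1) contains the bound of \cite[Theorem 3]{RSS1}, and (2) shows that this bound is false without some hypothesis. Assumption \eqref{noloop} is the one under which \cite[Theorem 1]{RSS1} produces an optimal curve. Both degenerate situations do occur.

\begin{proposition}\label{prop:ex}
For every $\Omega$ there are smooth fields $H_{0,\ex}$ of each of the following kinds.
\begin{enumerate}[leftmargin=*,font=\normalfont]
\item There are infinitely many optimal curves, and for some $c>0$ and every large fixed $s$, minimizers satisfy $\liminf_{\ep\to0}\|\mu\|_*\ge cs$.
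\item There is no optimal curve, and $H_{c_1}\ge H_{c_1}^0+c\lep^{1/5}$ for small $\ep$.
\end{enumerate}
\end{proposition}

By (1), the linear growth in Theorem \ref{thm:bounded} cannot be improved. By (2), the upper bound $H_{c_1}\le H_{c_1}^0+C$ of \cite{Rom2} has to be read under the assumption that an optimal curve exists.

\medskip
The main step in the proofs is the inequality
$$F_\ep(u,A)\ge\pi\la\pr{B_0,\ga}/\R_0+c|\ga|^2-C|\ga|$$
of Proposition \ref{prop:lower}. It is free of the error $|\ga|\log\la$ present in \cite{Rom}. We first replace $B_0/\R_0$ by a field $X$ of length at most $1$ with nearly the same circulations. This idea comes from weak KAM theory, where $\R_0^2/2$ plays the role of Ma\~n\'e's critical value \cite{CIPP}. Very near the vortices, we slice by small discs orthogonal to $X$ and apply two-dimensional estimates. Slicing was used in \cite{CJ,RSS1,RSS2} along a curve known in advance; here we average over all positions of the discs. Farther away, we test the current against $\curl(\psi X)$, where $\psi$ is a truncated logarithm of the distance to the vortices. The cost of this test field is controlled, with the sharp constant, by Hotelling's bound on the volume of a tube \cite{Hot}. This replaces the lower bounds on annuli of \cite{SS03,RSS1} and requires no information on where the lines are.

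\bigskip\noindent
{\bf Plan of the paper.} Section \ref{sec:iso} concerns the isoflux problem alone. Theorem \ref{thm:bounded} is proved in Section \ref{sec:bounded} and Theorem \ref{thm:Hc1} in Section \ref{sec:Hc1}. Section \ref{sec:window} contains the proofs of Theorem \ref{thm:window} and Proposition \ref{prop:ex}. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Omega$ and $B_0$, and $\ep$ is small.

\section{Calibrations for the isoflux problem}\label{sec:iso}

Choose $\phi_1\in C^\infty(\overline\Omega)$ with $\phi_1=0$ and $\partial_{\vec\nu}\phi_1=-B_0\cdot\vec\nu$ on $\partial\Omega$. The field $\tilde B=B_0+\nabla\phi_1$ vanishes on $\partial\Omega$ and has the same circulation as $B_0$ on every curve. It follows that
\begin{equation}\label{isop}
|\pr{B_0,\gamma}|\le C|\gamma|^2 .
\end{equation}
Indeed, on a closed curve we may subtract a constant vector from $B_0$, and on any other curve $|\tilde B|\le C|\gamma|$. Fix $l_0>0$ such that $\R(\gamma)\le\R_0/2$ whenever $|\gamma|<l_0$. We call such curves \emph{short}, and the others \emph{long}.

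The action of a path is $\act(\gamma)=\R_0|\gamma|-\pr{B_0,\gamma}$. It is nonnegative on curves. Let $\phi(x)$ be the infimum of $\act$ over the paths from $\partial\Omega$ to $x$, constant paths included. Then $\phi=0$ on $\partial\Omega$, and
\begin{equation}\label{dom}
\phi(y)\le\phi(x)+\act(\gamma)\quad\text{for every path $\gamma$ from $x$ to $y$.}
\end{equation}
Hence $\phi$ is finite and Lipschitz. Applying \eqref{dom} to short segments gives $|B_0+\nabla\phi|\le\R_0$ almost everywhere.

\begin{lemma}\label{lem:cal}
For every small $\eta>0$ there is $X_\eta\in C_c^\infty(\Omega,\RR^3)$, vanishing within distance $\eta/4$ of $\partial\Omega$, such that
$$|X_\eta|\le1,\qquad|\curl X_\eta|\le C,\qquad|\nabla X_\eta|\le C/\eta,$$
and $\big|\pr{X_\eta,\gamma}-\pr{B_0,\gamma}/\R_0\big|\le C\eta|\gamma|$ for every curve $\gamma$.
\end{lemma}

\begin{proof}
Extended by zero, $\tilde B$ and $\tilde\phi=\phi-\phi_1$ are Lipschitz on $\RR^3$, and $|\tilde B+\nabla\tilde\phi|\le\R_0$. Extend $\vec\nu$ to a smooth compactly supported field and put $\Phi=\mathrm{id}+\eta\vec\nu$. Consider the pull-back
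$$Y=(D\Phi)^{\mathsf T}(\tilde B\circ\Phi)+\nabla(\tilde\phi\circ\Phi).$$
It satisfies $|Y|\le(1+C\eta)\R_0$. Its first term is uniformly Lipschitz and equals $\tilde B+O(\eta)$. Both $\tilde B\circ\Phi$ and $\tilde\phi\circ\Phi$ are supported in $\Omega$, at distance at least $\eta/2$ from $\partial\Omega$. We obtain $X_\eta$ by mollifying $Y$ at scale $\eta/4$ and dividing by $(1+C\eta)\R_0$. The gradient term contributes neither to the curl nor to circulations on curves.
\end{proof}

A path is \emph{calibrated} if equality holds in \eqref{dom}. Curves with $\R(\gamma)=\R_0$ are calibrated, and so are subpaths and concatenations of calibrated paths. The next lemma is a version of Mather's graph property \cite{Mat}.

\begin{lemma}\label{lem:reg}
A calibrated path of positive length is smooth and solves
\begin{equation}\label{ode}
\R_0\gamma''=\curl B_0(\gamma)\times\gamma' .
\end{equation}
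It can meet $\partial\Omega$ only at its ends, and only orthogonally. A curve with $\R(\gamma)=\R_0$ is either an embedded arc, or an embedded loop in $\Omega$ traversed one or more times. Two such curves are disjoint or have the same oriented image.
\end{lemma}

\begin{proof}
By \eqref{dom}, a calibrated path minimizes $\act$ among paths with the same ends, and an end lying on $\partial\Omega$ may be moved along $\partial\Omega$. The piece between two contacts with $\partial\Omega$ is a curve of zero action, hence long. So there are finitely many contacts. Away from them the first variation gives \eqref{ode} in the weak sense, and therefore smoothness up to each contact from either side. Since $B_0$ is normal to $\partial\Omega$, the free boundary condition says that the one-sided tangents at a contact are normal.

If a contact occurred at an interior parameter $t_0$, we would have $\gamma(t_0\pm t)=\gamma(t_0)-t\vec\nu+O(t^2)$. The piece of $\gamma$ between these two points has action $2\R_0t+O(t^2)$, while the chord joining them lies in $\Omega$ and has action $O(t^2)$. This contradicts minimality.

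Now let two curves of ratio $\R_0$, or two passages of one such curve, go through the same point of $\Omega$. Following one up to that point and the other afterwards gives a calibrated path, which is smooth. So the tangents agree, and uniqueness for \eqref{ode} applies. At a point of $\partial\Omega$, one curve cannot end where another (or itself) begins, since the concatenation would have an interior contact. So the tangents agree there too. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:cond}
Condition \ref{cond} holds in each of the following cases:
\begin{enumerate}[leftmargin=*,font=\normalfont]
\item there is a unique optimal curve $\gamma_0$, and \eqref{nondeg} holds;
\item the hypotheses of Theorem \ref{thm:window}{\rm(3)} hold, and there are finitely many optimal curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d_\K=\dist(\cdot,\K)$ and $\alpha=\R_0-\R(\gamma)$. It suffices to treat small $\alpha>0$. By Lemma \ref{lem:cal},
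\begin{equation}\label{tilt}
\int_\gamma(1-X_\eta\cdot\tau)\le C(\alpha+\eta)|\gamma| .
\end{equation}

(1) We have $\|\gamma-\gamma_0\|_*\le C\alpha^{1/m}$, so $|\gamma|=\pr{B_0,\gamma}/(\R_0-\alpha)$ is bounded above and below. Since $d_\K$ vanishes on $\gamma_0$,
$$
\int_\gamma d_\K\le\pr{d_\K X_\eta,\gamma-\gamma_0}+C(\alpha+\eta)\le C(\alpha^{1/m}\eta^{-1}+\alpha+\eta).
$$
It remains to take $\eta=\alpha^{1/(2m)}$.

(2) Any path can be closed up by a path of bounded length. Hence \eqref{noloop} gives $\act(\gamma)\ge c|\gamma|-C$ for all paths. In particular, curves with small $\alpha$ are arcs with $l_0\le|\gamma|\le C$, and an optimal curve exists by compactness. Likewise, the infimum defining $\phi(x)$, $x\in\Omega$, is attained by a calibrated path of length at most some $l_{\max}$.

Let $\gamma_p$ be the solution of \eqref{ode} that starts at $p\in\partial\Omega$ with velocity $-\vec\nu(p)$. The set $E$ of $(p,l)\in\partial\Omega\times[0,l_{\max}]$ with $\gamma_p([0,l])\subset\overline\Omega$ is compact and subanalytic. Near $E$, both $\gamma_p(l)$ and $\act(\gamma_p|_{[0,l]})$ are analytic in $(p,l)$. By Lemma \ref{lem:reg},
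$$\phi(x)=\min\{\act(\gamma_p|_{[0,l]}):(p,l)\in E,\ \gamma_p(l)=x\},$$
so $\phi$ is subanalytic. The same holds for $\check\phi(x)$, the least action of a path from $x$ to $\partial\Omega$. The continuous function $\phi+\check\phi\ge0$ vanishes exactly on $\K\cup\partial\Omega$. The \L ojasiewicz inequality \cite[Theorem 6.4]{BM} gives $\dist(\cdot,\K\cup\partial\Omega)\le C(\phi+\check\phi)^b$ for some $b\in(0,1]$.

On $\gamma$ we have $\phi+\check\phi\le\act(\gamma)\le C\alpha$. So each point of $\gamma$ is within $C_1\alpha^b$ of $\K$ or of $\partial\Omega$. By \eqref{tilt} with $\eta=8C_1\alpha^b$, the points of the second kind have total length at most $C\alpha^b$. This proves the condition.
\end{proof}

\section{Bounded vorticity}\label{sec:bounded}

\subsection{\texorpdfstring{$\ep$}{Epsilon}-level estimates}
Let $e$ be the density of $F_\ep(u,A)$ on $\RR^3$. We write $F(U)=\int_Ue$ and $F=F(\RR^3)$. Until Section \ref{sec:proof1}, $(u,A)$ is any configuration with $F\le M\la^2$, and constants may depend on $M$. We use the following form of \cite[Theorem 1.1]{Rom}; see \cite[Theorem 4.1 and Lemma 4.3]{RSS1}, with the free exponent taken large.

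\begin{theoremA}\label{thm:rom}
There are a finite family $\ga$ of simple polygonal curves and a set $S\subset\overline\Omega$ with $|S|\le\la^{-100}$ such that
\begin{gather}
F(S)\ge\pi|\ga|(\la-C\log\la)-\la^{-100},\label{rom1}\\
\|\mu-2\pi\ga\|_*+\|\mu-2\pi\ga\|_{\mathcal F(\Omega')}\le\la^{-100}.\label{rom2}
\end{gather}
Here $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)>\la^{-3}\}$, and the flat norm $\|\cdot\|_{\mathcal F(\Omega')}$ is dual to the norm $\max(\|\xi\|_\infty,\|\curl\xi\|_\infty)$ on $C_c^\infty(\Omega',\RR^3)$.
\end{theoremA}

We denote the length, the normalized flux and the defect of this family by
$$L=|\ga|,\qquad P=\pr{B_0,\ga}/\R_0,\qquad D=L-P\ge0 .$$
By \eqref{rom1}, $L\le C\la$. The short curves of $\ga$ have total length at most $2D$.

We also use two planar results. In them $e$ and $\mu$ are the two-dimensional energy density and vorticity. We write $\|\cdot\|_\omega$ for the norm dual to $\|\nabla\zeta\|_\infty$ on Lipschitz functions $\zeta$ with compact support in $\omega$. The first result is the ball construction of Jerrard and Sandier together with the Jacobian estimate, as in \cite[Theorems 4.1 and 6.1]{SS07}. For the second see \cite[Theorem 1.3]{JS} or \cite{AP}.

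\begin{theoremA}\label{thm:2d}
\begin{enumerate}[leftmargin=*,font=\normalfont]
\item Let $\omega\subset\RR^2$ be open, of diameter at most $1$, and let $\omega_\ep$ be the set of its points at distance greater than $\ep$ from $\partial\omega$. Let $(u,A)$ be smooth with $E=\int_\omega e\le\la^9$, and let $\la^{-20}\le\sigma<1$. Then $\{x\in\omega_\ep:|1-|u||\ge\frac12\}$ is covered by finitely many disjoint closed discs $B$, with centers $a_B$ and total radius at most $\sigma$, such that the following holds. Let $d_B$ be the degree of $u$ on $\partial B$ if $B\subset\omega_\ep$ and $0$ otherwise, and let $n=\sum|d_B|$. Then, with universal constants, $n\le CE$ and
$$
\int_{\omega\cap\bigcup B}e\ge\pi n\Big(\log\frac{\sigma}{n\ep}-C\Big),\qquad\Big\|\mu-2\pi\sum d_B\delta_{a_B}\Big\|_\omega\le C\sigma(1+E).
$$
\item If $\omega$ is the unit disc, $w_\ep\in H^1(\omega,\C)$ and $\|\curl(iw_\ep,\nabla w_\ep)-2\pi\delta_0\|_\omega\to0$, then
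$$\int_\omega\frac12|\nabla w_\ep|^2+\frac1{4\ep^2}(1-|w_\ep|^2)^2\ge\pi\lep+\core-o(1).$$
\end{enumerate}
\end{theoremA}

Our aim is the following lower bound.

\begin{proposition}\label{prop:lower}
If $\ga$ contains a long curve, then $F\ge\pi\la P+cL^2-CL$.
\end{proposition}

When proving lower bounds for $F$ in terms of $\ga$ we may assume that $(u,A)$ is smooth. Indeed, at fixed $\ep$, a close enough smooth approximation satisfies \eqref{rom1} and \eqref{rom2} with the same $\ga$ and with $2\la^{-100}$ in place of $\la^{-100}$, which makes no difference below.

\subsection{Lower bounds by duality}
Let $\Pi$ be the orthogonal projection of $L^2(\RR^3,\RR^3)$ onto the divergence-free fields. For $\xi\in C^{0,1}_T$, extended by zero, put
$$Q(\xi)=\int_\Omega|\curl\xi|^2+\int_{\RR^3}|\Pi\xi|^2,$$
and let $Q(\cdot,\cdot)$ be the associated bilinear form.

\begin{lemma}\label{lem:dual}
For every measurable $U\subset\overline\Omega$ and every $\xi\in C^{0,1}_T$,
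\begin{multline*}
F(\RR^3\setminus U)\ge2\pi\pr{\xi,\ga}-\frac12Q(\xi)\\
-C\la\big(\|\curl\xi\|_{L^2(U)}+|U|^{1/3}\|\xi\|_\infty\big)-C\la^{-100}\|\xi\|_{C^{0,1}} .
\end{multline*}
\end{lemma}

\begin{proof}
Let $\hat\jmath=j/\max(1,|u|)$. Then $|\hat\jmath|\le|\nabla_Au|$ and $\|j-\hat\jmath\|_{L^1}\le C\ep F$. Integration by parts gives
\begin{equation}\label{ibp}
\int_\Omega\mu\cdot\xi=\int_\Omega\hat\jmath\cdot\curl\xi+\int_{\RR^3}\curl A\cdot\Pi\xi+O(\ep F\|\curl\xi\|_\infty).
\end{equation}
Outside $U$ we use $a\cdot a'\le\frac12|a|^2+\frac12|a'|^2$. On $U$ we use the Cauchy--Schwarz inequality and $\|\Pi\xi\|_{L^6}\le C\|\xi\|_\infty$. We conclude by \eqref{rom2}.
\end{proof}

Taking $U=S$ and adding \eqref{rom1}, we get for $\|\xi\|_{C^{0,1}}\le\la^5$
\begin{equation}\label{coarse0}
F\ge\pi L(\la-C\log\la)+2\pi\pr{\xi,\ga}-\tfrac12Q(\xi)-\la^{-10}.
\end{equation}
Choose $\xi=\beta LB_0$ with $\beta>0$ a small constant. Then $2\pi\pr{\xi,\ga}=2\pi\beta\R_0L(L-D)$. Since $L\le C\la$, we find
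\begin{equation}\label{coarse}
F\ge\pi\la P+\frac\pi2\la D+cL^2-CL\log\la-\la^{-10}.
\end{equation}
This proves Proposition \ref{prop:lower} if $L\ge(\log\la)^2$, and also if $L\le(\log\la)^2$ and $D\ge\la^{-1/2}$. The proposition is trivial if $L\le(\log\la)^2$ and $F\ge\la^{3/2}$. We may therefore assume that
\begin{equation}\label{crit}
l_0\le L\le(\log\la)^2,\qquad D\le\la^{-1/2},\qquad F\le\la^{3/2}.
\end{equation}
In the next two lemmas, $o(1)$ is uniform over configurations satisfying \eqref{crit}. We fix the scales
$$\eta=\la^{-2},\qquad\rho=\la^{-4},\qquad r=\la^{-6},$$
and write $X=X_\eta$. Let $d$ be the distance to the union of the long curves of $\ga$, and set
$$
V(t)=|\{x\in\RR^3:d(x)<t\}|,\qquad Z=\Omega\cap\{e>\la^{20}\},\qquad U=(\Omega\cap\{d<r\})\cup Z .
$$

\subsection{The energy near the vortex lines}
\begin{lemma}\label{lem:inner}
Assume \eqref{crit}. Then
\begin{equation}\label{inner1}
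F(U)\ge\pi\la P+\pi L\log r-CL\log(2+L)-o(1).
\end{equation}
Suppose in addition that, along a sequence $\ep\to0$, the long curves are fixed in number and have bounded lengths. Suppose also that, parametrized with constant speed on $[0,1]$ or $\RR/\mathbb Z$, they converge uniformly to injective maps with pairwise disjoint images. Then
\begin{equation}\label{inner2}
F(U)\ge\pi\la P+(\pi\log r+\core)L-o(1),\qquad V(r)\ge\pi r^2(L-o(1)).
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: An averaged slicing.}
For $y$ with $X(y)\neq0$ and $|z|<\rho$, consider the flat disc
$$\Sigma=\Sigma(y,z)=\{x\in B(y,\rho):(x-y)\cdot X(y)=z|X(y)|\}\subset\Omega',$$
oriented by $X(y)$. We give the set of these slices the measure $d\mm=|X(y)|\,dy\,dz/|B(0,\rho)|$. Since $|X|\le1$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int\Big(\int_\Sigma g\Big)d\mm\le\int_\Omega g\qquad\text{for }g\ge0 .
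\end{equation}
Almost every slice is crossed by the curves of $\ga$ transversally and finitely many times. Each crossing $a$ carries the sign $\pm$ of $X(y)\cdot\tau$. By the area formula,
\begin{equation}\label{area}
\int\sum_a\pm g(a,y)\,d\mm=\int_\ga\frac1{|B(0,\rho)|}\int_{B(x,\rho)}g(x,y)\,X(y)\cdot\tau(x)\,dy\,d\ell(x).
\end{equation}
The same holds without the signs if $X(y)\cdot\tau$ is replaced by its absolute value, and $g$ may depend on the curve through $x$.

Let $\chi_y(x)=\min(1,(\rho-r-|x-y|)_+/r)$ and $k(\Sigma)=\sum_a\pm\chi_y(a)$. We have $\chi_y=1$ on $B(y,\rho-2r)$, $r/\rho=\la^{-2}$, and $|X-X(y)|\le C\la^{-2}$ on $B(y,\rho)$. So \eqref{area} and Lemma \ref{lem:cal} give
\begin{equation}\label{intk}
\int k\,d\mm=\pr{X,\ga}+O(\la^{-2}L)=P+O(\la^{-2}L).
\end{equation}

Let $\mu_\Sigma$ be the planar vorticity of the restriction of $(u,A)$ to $\Sigma$, and put
$$E(\Sigma)=\int_\Sigma e,\qquad f(\Sigma)=\Big\|\mu_\Sigma-2\pi\sum_a\pm\delta_a\Big\|_\Sigma .$$
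The planar energy density of the restriction is at most $e$. For each $y$, the slicing inequality for the flat norm \cite[4.3.1]{Fed} and \eqref{rom2} give $\int f\,dz\le C\la^{-100}$. Thus
\begin{equation}\label{intEf}
\int E\,d\mm\le\la^{3/2},\qquad\int f\,d\mm\le\la^{-80}.
\end{equation}

\step{Step 2: Counting the crossings.}
The function $g=1-X\cdot\tau\ge0$ satisfies $\int_\ga g\le D+C\eta L\le C\la^{-1/2}$. Let $l_1\in(0,l_0/2)$ be a small constant. Call a parameter $t$ of a long curve \emph{regular} if $\int_Ig\le|I|/4$ for every closed parameter interval $I\ni t$ with $|I|\le l_1$; for a loop, intervals are arcs of the parameter circle. By the maximal inequality, the other parameters have total measure at most $C\la^{-1/2}$.

Call a crossing $a$ of $\Sigma(y,z)$ \emph{regular} if it occurs at a regular parameter of a long curve and $|a-y|\le\rho-2r$. Such a crossing is positive, since $X(a)\cdot\tau\ge3/4$. Let $q(\Sigma)$ be the number of the other crossings. By the unsigned form of \eqref{area},
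\begin{equation}\label{intq}
\int q\,d\mm\le C\la^{-1/2}+2D+CLr/\rho\le C\la^{-1/2}.
\end{equation}

We claim that two regular crossings of one slice by one curve are more than $l_1$ apart in parameter. Otherwise let $I$ be the interval between them, so that $\int_IX\cdot\tau\ge\frac34|I|$. The chord joining the two points is orthogonal to $X(y)$, so the circulation of $X$ along it is at most $C\la^{-2}|I|$. By Stokes' theorem and $|\curl X|\le C$, the two circulations differ by at most $C|I|^2$. This is impossible if $l_1$ is small. Hence every slice has at most $N:=2L/l_1$ regular crossings.

Call a slice with at least one crossing \emph{good} if $q=0$, $E\le\la^9$ and $f\le\la^{-20}$, and \emph{bad} otherwise. By \eqref{intEf} and \eqref{intq}, the bad slices have measure at most $C\la^{-1/2}$. Since $|k|\le N+q$, we obtain, using \eqref{intk},
\begin{equation}\label{bad}
\int_{\mathrm{bad}}(1+|k|)\,d\mm\le\la^{-1/3},\qquad\int_{\mathrm{good}}k\,d\mm=L+o(1).
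\end{equation}

\step{Step 3: Bad slices.}
We show that
\begin{equation}\label{badslice}
\int_{\Sigma\cap Z}e\ge\pi k\log\frac r\ep-C(1+|k|)\log\la-\la^{-2}E-\la^8f .
\end{equation}
Let $k'=\frac1{2\pi}\int_\Sigma\chi_y\mu_\Sigma$. Then $|k-k'|\le\la^6f$.

Suppose first that $E>\la^9$. Since $\|\nabla\chi_y\|_{L^2(\Sigma)}^2\le C\rho/r=C\la^2$, integrating by parts as in \eqref{ibp} gives $|k'|\le C\la E^{1/2}+C\ep\la^6E$. Hence $\pi\la|k'|\le\la^{-2}E$, and the right-hand side of \eqref{badslice} is negative.

If $E\le\la^9$, apply Theorem \ref{thm:2d}(1) in $\Sigma$ with $\sigma=\la^{-20}$. The Jacobian estimate gives $n\ge k'-C\la^{-5}$. The discs carry energy at least $\pi n(\la-C\log\la)$, of which at most $\pi\sigma^2\la^{20}\le1$ lies outside $Z$. This proves \eqref{badslice}.

\step{Step 4: Good slices.}
On a good slice there are exactly $k$ crossings $a_1,\dots,a_k$, all positive, and $1\le k\le N$. Let $\delta(x)=\min_i|x-a_i|$ and $\omega=\Sigma\cap\{\delta<r\}$. This is a union of full discs of radius $r$, contained in $\{d<r\}$. Apply Theorem \ref{thm:2d}(1) in $\omega$ with $\sigma=r/10$. The set $J=(0,r/2)\setminus\bigcup_B\delta(B)$ has measure at least $r/4$. Put
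$$\zeta(x)=|J\cap(\delta(x),\infty)|/|J| .$$
This function equals $1$ at each $a_i$, vanishes where $\delta\ge r/2$, is constant on each disc $B$, and satisfies $0\le\zeta\le1$ and $|\nabla\zeta|\le4/r$. In $\omega_\ep\setminus\bigcup B$ we have $|u|\ge\frac12$, and $j+A$ differs from the gradient of the phase of $u$ by $(1-|u|^{-2})j$. Integration by parts therefore gives
$$2\pi k+O(f/r)=\int_\Sigma\zeta\mu_\Sigma=2\pi\sum_B\zeta(a_B)d_B+O(\ep E/r).$$
As $k$ and $n$ are integers, $n\ge k$. The lower bound in Theorem \ref{thm:2d}(1) increases with $n$ for $n\le C\la^9$, so
\begin{equation}\label{goodslice}
\int_\omega e\ge\pi k\Big(\log\frac r\ep-\log N-C\Big).
\end{equation}

If $k=1$, so that $\omega$ is a disc, we claim that, uniformly in the slice,
\begin{equation}\label{goodslice1}
\int_\omega e\ge\pi\log\frac r\ep+\core-o(1).
\end{equation}
We may assume that $\int_\omega e\le4\la$. In the Coulomb gauge of $\omega$ we have $\|A\|_{L^2}^2\le Cr^2\la$ and $\|A\|^2_{L^4}\le Cr\la$, hence $\|uA\|_{L^2}^2\le Cr^2\la$. Replacing $A$ by $0$ thus changes $\int_\omega|\nabla_Au|^2$ by $O(r\la)$. It changes the vorticity by $\curl((1-|u|^2)A)$, which is $O(\ep\la)$ in $\|\cdot\|_\omega$. Now rescale $\omega$ to the unit disc. The parameter becomes $\ep/r\to0$, and the vorticity is within $(f+C\ep\la)/r\to0$ of $2\pi\delta_0$. So Theorem \ref{thm:2d}(2), applied to arbitrary sequences of such slices, gives \eqref{goodslice1}.

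\step{Step 5: Conclusion.}
Integrate \eqref{badslice} over the bad slices and \eqref{goodslice} over the good ones. By \eqref{fubini}, \eqref{intk}, \eqref{intEf} and \eqref{bad},
$$F(U)\ge\pi P\log\frac r\ep-CL\log(2+L)-o(1).$$
This is \eqref{inner1}, since $D\log r=o(1)$.

Under the additional hypothesis, two points of the long curves at distance at most $2\rho$ lie on the same curve, at parameter distance $o(1)$. By Step 2, $k=1$ on every good slice. Using \eqref{goodslice1} instead of \eqref{goodslice} gives the first part of \eqref{inner2}. Each good slice contains a disc of radius $r$ lying in $\{d<r\}$, so \eqref{fubini} and \eqref{bad} give the second part.
\end{proof}

\subsection{The energy away from the vortex lines}
The $t$-neighborhood of a path of length $l$ has volume at most $\pi t^2l+\frac43\pi t^3$; compare \cite{Hot}. For a polygonal path, this holds because appending a segment of length $l'$ adds at most $\pi t^2l'$. The general case follows by approximation. There are at most $L/l_0$ long curves, so
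\begin{equation}\label{tube}
V(t)\le\overline V(t):=\pi Lt^2+\frac{4\pi}{3l_0}Lt^3 .
\end{equation}
For a fixed $T\in(0,1)$ we define
$$
\psi=\log^+\frac T{\max(d,r)},\qquad\Theta=\int_r^T\frac{\overline V(t)-V(t)}{t^3}\,dt\ge0 .
$$
The function $(1+\psi)(\psi+|\nabla\psi|)$ vanishes for $d>T$. For $d<T$ it is bounded by $2(1+\log(T/d))/d$, which decreases with $d$. So \eqref{tube} gives, with $C$ independent of $T$,
\begin{equation}\label{lot}
\int(1+\psi)(\psi+|\nabla\psi|)\le CTL .
\end{equation}

\begin{lemma}\label{lem:outer}
Assume \eqref{crit}, and let $\xi\in C_T^{0,1}$ satisfy $\|\xi\|_{C^{0,1}}\le(\log\la)^3$. Then, with $C$ independent of $T$,
\begin{multline*}
F(\RR^3\setminus U)\ge\pi L\log\frac Tr+\Theta+\frac12\Big(\frac{V(r)}{r^2}-\pi L\Big)-CTL\\
+2\pi\pr{\xi,\ga}-\frac12Q(\xi)-Q(\psi X,\xi)-o(1).
\end{multline*}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:dual} to $\psi X+\xi$. We have $|Z|\le\la^{-18}$ and $|U|\le\la^{-11}$. The curl of the test field is $O((\log\la)^3)$ on $\{d<r\}$, where $\psi$ is constant, and $O(\la^6)$ everywhere. So the error terms in that lemma are $o(1)$.

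Since $\psi=\log(T/r)$ on the long curves and $0\le\psi\le6\log\la$,
$$\pr{\psi X,\ga}=L\log\frac Tr+O\big((D+\eta L)\log\la\big)=L\log\frac Tr+o(1).$$
Next, $|\curl(\psi X)|\le|\nabla\psi|+C\psi$, so $Q(\psi X)\le\int|\nabla\psi|^2+CTL$ by \eqref{lot}. Finally,
\begin{align*}
\int|\nabla\psi|^2\le\int_r^T\frac{dV(t)}{t^2}&=\frac{V(T)}{T^2}-\frac{V(r)}{r^2}+2\int_r^T\frac{V(t)}{t^3}\,dt\\
&\le2\pi L\log\frac Tr+\pi L-\frac{V(r)}{r^2}-2\Theta+CTL .
\end{align*}
The lemma follows by expanding $Q(\psi X+\xi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We may assume \eqref{crit}. Take $\xi=\beta LB_0$. By \eqref{lot} and $L\ge l_0$,
$$|Q(\psi X,B_0)|\le CTL+C\|\psi\|_{L^2}\le CT^{1/2}L .$$
Since $P\ge L/2$, we get
$$
2\pi\pr{\xi,\ga}-\tfrac12Q(\xi)-Q(\psi X,\xi)\ge\beta L^2(\pi\R_0-C\beta-CT^{1/2})\ge cL^2
$$
for suitable constants $\beta$ and $T$. Adding \eqref{inner1} and Lemma \ref{lem:outer}, the terms in $\log r$ cancel, and
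$$F\ge\pi\la P+cL^2-CL\log(2+L)-o(1).$$
Since $L\ge l_0$, the proposition follows after halving $c$ and enlarging $C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounded}}\label{sec:proof1}
\begin{proof}
Write $G=GL_\ep(\bu,\bA)-h_\ex^2J_0\le0$. By \eqref{split} and \eqref{ibp}, $F\le C\la F^{1/2}+C\ep\la F$. So $F\le M\la^2$ with $M$ depending only on $\Omega$ and $B_0$. Let $\ga$ be given by Theorem \ref{thm:rom}. By \eqref{split} and \eqref{rom2},
\begin{equation}\label{G}
\big|G-F+\pi(\la+s)P\big|\le\la^{-90}.
\end{equation}

Suppose first that $\ga$ has no long curve. Then $P\le L/2$, so $F\le\frac34\pi\la L+\la^{-90}$. With \eqref{rom1} this gives $L+F\le\la^{-80}$, and the theorem holds with the empty family.

Suppose now that there is a long curve. By \eqref{rom1} and \eqref{G}, $L/2\le P\le L$ and $F\le C\la L$. Proposition \ref{prop:lower} and \eqref{G} give
\begin{equation}\label{Glower}
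0\ge G\ge cL^2-CL-\pi sP .
\end{equation}
For $s\ge0$ this yields $cL\le C+\pi s$. For $s<0$ it yields $cL\le C+\pi s/2$, which is impossible for $s$ below some constant. This proves (1). Item (2) follows from \eqref{coarse} and \eqref{G}, and item (3) from \eqref{rom2}.
\end{proof}

From now on, the family of Theorem \ref{thm:bounded} is the one just constructed. It is either empty, or the family of Theorem \ref{thm:rom} and contains a long curve.

\section{The first critical field and proof of Theorem \ref{thm:Hc1}}\label{sec:Hc1}

\subsection{The renormalized energy}
Fix a nonempty $\ga\in\M$. By Lemma \ref{lem:reg}, each curve $\gamma\in\ga$ has a neighborhood in $\overline\Omega$ with smooth coordinates $(\varrho e^{i\theta},z)$ of the following kind. The first coordinate ranges over a small disc, and $z$ over $[0,|\gamma|]$ or $\RR/|\gamma|\mathbb Z$. The curve is $\{\varrho=0\}$ with arclength $z$, and along it the coordinate frame is orthonormal and direct. For an arc, the two end discs form the part of the neighborhood lying in $\partial\Omega$. We take these neighborhoods disjoint, and write $\{\varrho>T\}$ for the complement in $\Omega$ of the tubes $\{\varrho\le T\}$.

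The metric in these coordinates is Euclidean up to $O(\varrho)$, and $\varrho=d_\ga+O(d_\ga^2)$. A map $v$ is adapted exactly when $(iv,\nabla v)-\nabla\theta$ is bounded near $\ga$. It follows that the limit in \eqref{defW} exists, and is unchanged if $d_\ga$ is replaced by $\varrho$. We denote it by $W(v,A)$. Integrating by parts on $\{\varrho>T\}$ and letting $T\to0$ also gives
\begin{equation}\label{j0}
\int_\Omega(iv,\nabla v)\cdot\curl\xi=2\pi\pr{\xi,\ga}\qquad\text{for }\xi\in C^{0,1}_T .
\end{equation}

Adapted maps exist. To see this, let $\chi(\varrho)$ be a cutoff equal to $1$ near $\ga$. The field $\nabla\chi\times\nabla\theta$ is smooth and divergence free. As $\partial\Omega$ is connected, it equals $\curl a$ for some $a$ smooth in $\overline\Omega$. Then $\curl(\chi\nabla\theta-a)=2\pi\ga$. Since $\Omega$ is simply connected, the periods of $\chi\nabla\theta-a$ lie in $2\pi\mathbb Z$, so this field is $(iv,\nabla v)$ for an adapted $v$.

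\begin{lemma}\label{lem:upper}
Let $v$ be adapted to $\ga$ and let $A\in C_c^\infty(\RR^3,\RR^3)$. Uniformly for $s$ as in \eqref{range},
$$\min GL_\ep-h_\ex^2J_0\le W(v,A)+(\core-\pi s)|\ga|+o(1).$$
\end{lemma}

\begin{proof}
Fix $\Lambda$ and let $w_\Lambda$ be a minimizer for $I(\Lambda)$; it is smooth. The map $e^{-i\theta}v$ is Lipschitz near $\ga$. Put $u=v$ where $\varrho>\Lambda\ep$, and $u=e^{-i\theta}v\,w_\Lambda(\varrho e^{i\theta}/\ep)$ elsewhere. The thin tubes carry energy $|\ga|I(\Lambda)+o(1)$. Hence
$$F_\ep(u,A)=\pi\la|\ga|+W(v,A)+|\ga|\big(I(\Lambda)-\pi\log\Lambda\big)+o(1).$$
Moreover $\|j+A-(iv,\nabla v)\|_{L^1(\Omega)}=O(\ep)$, so \eqref{j0} gives $\int\mu\cdot B_0=2\pi\R_0|\ga|+O(\ep)$. Insert this in \eqref{split} and take $\Lambda$ arbitrarily large.
\end{proof}

For the lower bound we need a dual description of $W$. Let $\zeta(\varrho)=-\chi(\varrho)\log\varrho$, and put
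$$\xi_T=\zeta(\max(\varrho,T))\,\nabla z\qquad\text{for small }T\ge0 .$$
For $T>0$ this field is Lipschitz and normal on $\partial\Omega$.

\begin{lemma}\label{lem:Wdual}
We have
$$
\sup_{\xi'\in C_c^\infty(\Omega,\RR^3)}\ \lim_{T\to0}\Big(\pi|\ga|\log T+2\pi\pr{\xi_T+\xi',\ga}-\frac12Q(\xi_T+\xi')\Big)\ge W(\ga).
$$
\end{lemma}

\begin{proof}
Fix an adapted $v$ and write $j_0=(iv,\nabla v)=j_1+j_2$, where $j_1=\nabla\zeta\times\nabla z$. Near $\ga$ we have $j_1=\nabla\theta+O(1)$, so $j_2$ is bounded. Also $\curl\xi_T=j_1\mathbf 1_{\{\varrho>T\}}$, and $\xi_T\to\xi_0$ in $L^2$.

Let $\mathcal H$ be the product of $L^2(\Omega,\RR^3)$ with the space of divergence-free fields in $L^2(\RR^3,\RR^3)$. In $\mathcal H$ consider the vector $p=(j_2,\Pi\xi_0)$ and the subspaces
\begin{gather*}
\mathcal V=\{(A|_\Omega,\curl A):A\in C_c^\infty(\RR^3,\RR^3)\},\\
\mathcal V'=\{(\curl\xi',-\Pi\xi'):\xi'\in C_c^\infty(\Omega,\RR^3)\}.
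\end{gather*}
We have $\int_\Omega j_1\cdot A=\int_\Omega\xi_0\cdot\curl A$. So, with $a=(A|_\Omega,\curl A)$,
$$W(v,A)=W(v,0)-(p,a)_{\mathcal H}+\tfrac12\|a\|_{\mathcal H}^2 .$$
Hence $W(\ga)\le W(v,0)-\frac12\|p_{\mathcal V}\|_{\mathcal H}^2$, where $p_{\mathcal V}$ is the projection of $p$ on $\overline{\mathcal V}$.

On the other hand, for $\xi=\xi_T+\xi'$, identity \eqref{j0} gives, as $T\to0$,
$$
2\pi\pr{\xi,\ga}-\frac12\int_\Omega|\curl\xi|^2=\frac12\int_{\{\varrho>T\}}\big(|j_0|^2-|j_2-\curl\xi'|^2\big)+o(1).
$$
So the limit in the statement is $W(v,0)-\frac12\|p-(\curl\xi',-\Pi\xi')\|^2_{\mathcal H}$. Its supremum is $W(v,0)-\frac12\dist(p,\mathcal V')^2$, and it remains to check that $\mathcal V'^\perp\subset\overline{\mathcal V}$.

If $(a_1,H)\perp\mathcal V'$, then $\curl a_1=H$ in $\Omega$. Write $H=\curl A$ with $A\in\dot H^1(\RR^3,\RR^3)$. Since $\Omega$ is simply connected, $a_1=A+\nabla\varphi$ for some $\varphi\in H^1(\Omega)$. Approximating $A$ and $\varphi$ by smooth functions with compact support in $\RR^3$ shows that $(a_1,H)\in\overline{\mathcal V}$.
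\end{proof}

\subsection{Clearing out}
In \cite{Rom2}, vortexlessness is deduced from small energy by a monotonicity argument. We give a direct proof, based on the choice of a good level curve of $u$ as in \cite{ABO}.

\begin{lemma}\label{lem:clear}
If $(\bu,\bA)$ is a minimizer, \eqref{range} holds and $F\le\la^{-10}$, then $\|1-|\bu|\|_{L^\infty}=o(1)$.
\end{lemma}

\begin{proof}
Minimizers satisfy $|u|\le1$. We first show that for any configuration with $|u|\le1$,
\begin{equation}\label{smallflux}
\Big|\int_\Omega\mu\cdot B_0\Big|\le C(F^2+\ep F).
\end{equation}
We may take $u$ smooth and choose the gauge so that $\|A\|_{L^2(\Omega)}^2\le CF$. Then $\int|\nabla u|^2\le CF$ and $\|j+A-(iu,\nabla u)\|_{L^1}\le C\ep F$. For $y\in\C$ with $|y|<\frac12$, let $v_y=(u-y)/|u-y|$. Let $g_y$ be a smooth function on $\C$, with uniformly bounded gradient, such that $g_y(w)=\arg(1-y/w)$ for $|w|\ge\frac34$. Considering separately $|u|\ge\frac34$ and $|u|<\frac34$, we see that
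$$\big|(iv_y,\nabla v_y)-\nabla(g_y\circ u)-(iu,\nabla u)\big|\le C\,\frac{(1-|u|^2)|\nabla u|}{|u-y|}.$$
On average over $y$, the right-hand side has integral at most $C\ep F$. By the coarea formula, $u^{-1}(y)$ has length at most $CF$ on average. Choose a regular value $y$ of $u$ and of $u|_{\partial\Omega}$ for which both bounds hold, with larger constants. Then $u^{-1}(y)$ is a finite family of curves, and
$$\int_\Omega\mu\cdot B_0=\int_\Omega(iv_y,\nabla v_y)\cdot\curl B_0+O(\ep F)=2\pi\pr{B_0,u^{-1}(y)}+O(\ep F).$$
Now \eqref{smallflux} follows from \eqref{isop}.

By \eqref{split} and minimality, $F\le C\la(F^2+\ep F)+C\ep\la^2F^{1/2}$. Since $F\le\la^{-10}$, we get $F\le C\ep^2\la^4$, and so $\int_\Omega(1-|\bu|^2)^2=o(\ep^3)$.

In the Coulomb gauge of $\Omega$ we have $\|\bA\|_{L^6(\Omega)}\le C\la$, $\partial_{\vec\nu}\bu=0$ on $\partial\Omega$, and
$$-\Delta\bu=-2i\bA\cdot\nabla\bu-|\bA|^2\bu+\ep^{-2}\bu(1-|\bu|^2).$$
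After dilating by $1/\ep$, the potential has $L^6$ norm at most $C\ep^{1/2}\la$. Local estimates for the Neumann problem then bound the dilated solution uniformly on unit balls, successively in $H^1$, $W^{2,3/2}$ and $H^2\subset C^{0,1/2}$. After the dilation, the integral of $(1-|\bu|^2)^2$ tends to $0$. Hence $|\bu|\to1$ uniformly.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Hc1}}
\begin{proof}
Let $G_\ep=\min GL_\ep-h_\ex^2J_0\le0$; the minimum is attained \cite{Rom2}. For $s$ equal to a sufficiently negative constant $-C$, Theorem \ref{thm:bounded} and \eqref{split} give $G_\ep\to0$. Lemma \ref{lem:upper} then shows that $W(\ga)+(\core+\pi C)|\ga|\ge0$ on $\M$. So $W$ is finite and $s_*>-\infty$. For every $\ga\in\M$ we thus have, uniformly in $s$,
\begin{equation}\label{upper}
G_\ep\le W(\ga)+(\core-\pi s)|\ga|+o(1).
\end{equation}

Now let $2\R_0h_\ex-\la\to s$, and let $\ga_\ep$ be the families given by Theorem \ref{thm:bounded} for a sequence of minimizers. In view of \eqref{upper}, item (1) follows if we find a subsequence and $\ga\in\M$ such that
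\begin{equation}\label{goal}
\|\ga_\ep-\ga\|_*\to0,\qquad\liminf G_\ep\ge W(\ga)+(\core-\pi s)|\ga| .
\end{equation}
If $\ga_\ep$ is empty along a subsequence, we take $\ga=\emptyset$. Otherwise $l_0\le L\le C$, $D\le C\la^{-1}\log\la$ and $F\le C\la$, so \eqref{crit} holds.

\step{Step 1: The limit has multiplicity one.}
Along a subsequence, the long curves $\gamma_i^\ep$ are fixed in number, their lengths converge to numbers $l_i\ge l_0$, and their constant speed parametrizations converge uniformly to curves $\gamma_i$. The total length of the short curves tends to $0$. Since $D\to0$, we have $\pr{B_0,\gamma_i}=\R_0l_i$, while $|\gamma_i|\le l_i$. So $|\gamma_i|=l_i$, the limit parametrization has constant speed, and $\R(\gamma_i)=\R_0$.

By Lemma \ref{lem:reg}, the distinct images of the $\gamma_i$ form a nonempty $\ga\in\M$, and $d\to d_\ga$ uniformly. Let $L_*=\sum l_i=\lim L$. The tube bound for $\ga$ gives, for each $t>0$,
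$$\liminf_{\ep\to0}\big(\overline V(t)-V(t)\big)\ge\pi(L_*-|\ga|)t^2 .$$
If $|\ga|<L_*$, then $\Theta\to\infty$ by Fatou's lemma. But \eqref{inner1} and Lemma \ref{lem:outer}, with $\xi=0$ and $T=\frac12$, give $\Theta\le F-\pi\la P+C$, and this is bounded by \eqref{G}. Hence $|\ga|=L_*$. That is, the $\gamma_i$ are simple and pairwise disjoint, so \eqref{inner2} applies. Uniform convergence with bounded lengths also gives $\|\ga_\ep-\ga\|_*\to0$.

\step{Step 2: The sharp lower bound.}
Fix $\xi'\in C_c^\infty(\Omega,\RR^3)$ and a small $T$, and use Lemma \ref{lem:outer} with $\xi=\xi_T+\xi'$. In this step constants may depend on $\ga$ and $\xi'$, but not on $T$.

For small $\ep$, the product $\curl(\psi X)\cdot\curl\xi_T$ is supported in $\{T\le\varrho\le T+CT^2\}$. This set has volume $O(T^3)$, and the product is $O(T^{-2})$ on it. The other terms in $Q(\psi X,\xi)$ are controlled by \eqref{lot}, since $\|\xi\|_{L^2}\le C$. We find $|Q(\psi X,\xi)|\le CT^{1/2}$. Adding \eqref{inner2} and Lemma \ref{lem:outer} now gives
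$$
\liminf_{\ep\to0}(F-\pi\la P)\ge\core|\ga|+\pi|\ga|\log T+2\pi\pr{\xi,\ga}-\frac12Q(\xi)-CT^{1/2}.
$$
Let $T\to0$ and take the supremum over $\xi'$. By Lemma \ref{lem:Wdual}, the left-hand side is at least $\core|\ga|+W(\ga)$. Since $P\to|\ga|$, \eqref{G} yields \eqref{goal}.

\step{Step 3: The critical field.}
Let $s_1<s_*$, and consider a sequence of minimizers with parameters $s_\ep\le s_1$. Suppose that the $\ga_\ep$ are nonempty. Then $s_\ep\ge-C$ by Theorem \ref{thm:bounded}, so we may assume that $s_\ep\to s\le s_1$. Steps 1 and 2 give a nonempty $\ga\in\M$ with
$$0\ge W(\ga)+(\core-\pi s)|\ga|\ge\pi(s_*-s)|\ga|>0,$$
which is absurd. So for small $\ep$ the family is empty, $F\le\la^{-10}$, and Lemma \ref{lem:clear} applies.

If $s_1>s_*$, then \eqref{upper} gives $G_\ep\le-c<0$ for all $s\ge s_1$ and small $\ep$, with $c$ depending on $s_1$. For a vortexless minimizer we would have $\mu=\curl((1-|u|^{-2})j)$, hence $|\int\mu\cdot B_0|\le C\ep F$. Then \eqref{split} would give $G_\ep\ge-o(1)$, a contradiction.
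\end{proof}

\section{Beyond the first critical field}\label{sec:window}

\begin{proof}[Proof of Theorem \ref{thm:window}]
(1) Let $\delta=(s_++\log\la)/\la$. We may assume that $\ga$ is nonempty. We may also assume that $\delta$ is below a small constant, since otherwise Theorem \ref{thm:bounded} gives the result. We have $D\le C\delta L$. Put $\sigma=\delta^b\ge1/\la$. By Condition \ref{cond} and concavity, $\int_\ga d_\K\le C\sigma L$.

Let $\psi_\K=\log^+(1/\max(d_\K,\sigma))$. Since $\psi_\K\ge-\log(d_\K+\sigma)$, Jensen's inequality gives $\int_\ga\psi_\K\ge L(\log\frac1\sigma-C)$. With $X=X_\eta$ and $\eta=\la^{-2}$, it follows that
$$
\pr{\psi_\K X,\ga}\ge\int_\ga\psi_\K-(D+C\eta L)\log\frac1\sigma\ge\frac L2\log\frac1\sigma .
$$
As $\K$ is a finite union of curves, the tube bound gives $Q(\psi_\K X)\le C\log\frac1\sigma$. Use \eqref{coarse0} with $\xi=\beta L\psi_\K X$ and $\beta$ a small constant, and compare with \eqref{G}. We obtain
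$$cL^2\log\frac1\delta\le CL(s_++\log\la),$$
which is the claim.

(2) Optimal curves are long, so $\M$ contains families $\ga$ of arbitrarily large length. For such a $\ga$, \eqref{upper} gives $G_\ep\le C_\ga-\pi s|\ga|$. In particular the family attached to a minimizer is nonempty when $s$ is large, and \eqref{Glower} gives $G_\ep\ge-\pi sP-C$. Hence $\liminf P\ge|\ga|$. Since $P\le C\|\mu\|_*+o(1)$, the claim follows.

(3) This follows from (1), (2) and Lemma \ref{lem:cond}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Given $B\in C_c^\infty(\Omega,\RR^3)$, let $H_{0,\ex}=\curl\curl B+\Pi B$. This field is smooth and divergence free. The pair $\phi_0=0$, $A_0=\curl B$ solves the Euler--Lagrange equation $\curl(\curl A_0-H_{0,\ex})+\mathbf 1_\Omega A_0=0$ of the convex problem that defines the Meissner state. So $\curl B_0=\curl B$, and $B_0-B$ is the gradient of a function which is constant on $\partial\Omega$. Thus $B_0$ and $B$ have the same circulation on every curve, and we are free to prescribe $B$.

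\step{Step 1: A continuum of optimal circles.}
Take cylindrical coordinates $(x_1,\vartheta,x_2)$ centered at a point of $\Omega$, where $x_1$ is the distance to the axis. Let $B=g(x_1,x_2)\,\hat\vartheta$, where $0\le g\le1$, the support lies in $\Omega$ away from the axis, and $g=1$ on a small square. Then $\R_0=1$, and each point of the square generates an optimal circle.

Choose $n$ points $a^i$ in the square, at mutual distances at least $cn^{-1/2}$. Let $\ga_n$ be the family of their circles. Let $v_i$ be the unit complex number with the same argument as
$$\frac{x_1^2-(a_1^i)^2}{2a_1^i}-\sqrt{-1}\,(x_2-a_2^i).$$
Then $\prod v_i$ is adapted to $\ga_n$, and $|\nabla v_i|\le C/|x-a^i|$, where $x=(x_1,x_2)$. Taking $A=0$ and expanding the square in \eqref{defW}, we get
$$W(\ga_n)\le Cn+C\sum_{i\ne k}\big(1+\big|\log|a^i-a^k|\big|\big)\le Cn^2 .$$
For large $s$, choose $n$ close to a small multiple of $s$. Then \eqref{upper} gives $\limsup G_\ep\le-cs^2$, and \eqref{Glower} gives $\liminf P\ge cs$. This proves (1).

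\step{Step 2: An irrational flow.}
We use a quantitative version of the example in \cite[Remark 2.1]{RSS1}. Let $\mathcal T\subset\Omega$ be a closed collar of an embedded torus, with coordinates $(\theta_1,\theta_2,t)\in(\RR/\mathbb Z)^2\times[-1,1]$. Let $Y$ be the unit field in the direction of $\partial_{\theta_1}+\sqrt2\,\partial_{\theta_2}$. Put $B=g(t)Y$, where $0\le g\le1$, $g(0)=1$, and $g$ is supported in $[-\frac12,\frac12]$. Closing up long orbits in $\{t=0\}$ shows that $\R_0=1$. We claim that for every curve,
\begin{equation}\label{dioph}
\alpha:=1-\R(\gamma)\ge c\min(1,|\gamma|^{-4}).
\end{equation}
If $\gamma$ misses the support of $B$, then $\alpha=1$. If it meets this support and leaves $\mathcal T$, then $\alpha|\gamma|\ge c$. Otherwise $\gamma$ is a loop in $\mathcal T$, with winding numbers $(p_1,p_2)$. On it we have $|\tau-Y|^2\le4|\tau-B|^2\le8(1-B\cdot\tau)$, so $\int_\gamma|\tau-Y|\le C\alpha^{1/2}|\gamma|$. If $\alpha$ is small, integrating $d\theta_1$ and $d\theta_2-\sqrt2\,d\theta_1$ along $\gamma$ gives
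$$0<p_1\le C|\gamma|,\qquad|p_2-\sqrt2\,p_1|\le C\alpha^{1/2}|\gamma| .$$
Since $|p_2-\sqrt2\,p_1|\ge c/p_1$, we obtain \eqref{dioph}. In particular there is no optimal curve.

If the family of Theorem \ref{thm:bounded} is nonempty, then items (1) and (2) of that theorem and \eqref{dioph} give
$$c(1+s_+)^{-4}\le C(s_++\log\la)/\la .$$
This forces $s\ge c\la^{1/5}$. For smaller $s$ the family is empty, and minimizers are vortexless by Lemma \ref{lem:clear}.
\end{proof}

\end{document}
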